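\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\st}{\leq_{\mathrm{st}}}

\title{A short proof of $\frac{1}{1-\rho}$ bounds for multi-server queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the bounds of Li and Goldberg for the tail of the steady-state queue length and the steady-state probability of delay in the FCFS $GI/GI/n$ queue. Their analysis of pooled renewal processes is replaced by one level-crossing inequality and a coupling which alters a single server. The resulting bounds are stronger. The prefactors are far smaller, a finite $r$th service moment gives tail exponent $r-1$ in place of $r/2$, and finite second moments suffice for a mean queue length of order $\frac{1}{1-\rho}$, uniformly in $n$. A separate short argument bounds the probability of delay by $O\big(\exp(-\gamma n(1-\rho)^2)\big)$, with constants that do not depend on the service distribution.
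\end{abstract}

\section{Introduction.}

The first-come-first-served (FCFS) queue with $n$ servers and i.i.d.\ inter-arrival and service times is the basic model of pooled service, and its steady state can rarely be computed. When $n=1$, the usual substitute for a formula is \textbf{Kingman's bound} \cite{K62}. It implies that the steady-state number $L$ of waiting jobs satisfies
\begin{equation}\label{kingman}
\E[L]\leq \frac{c_A^2+c_S^2}{2}\times\frac{1}{1-\rho},
\end{equation}
where $\rho$ is the traffic intensity and $c_A,c_S$ are the coefficients of variation of the inter-arrival and service times. The scale $\frac{1}{1-\rho}$ is also the right one for fixed $n$ as $\rho\uparrow1$ \cite{Kol74}, and in the Halfin--Whitt regime, where $1-\rho$ is of order $n^{-1/2}$ \cite{HW81,GG13}. Whether a bound of this order holds uniformly in $n$ was open for decades (see \cite{Daley97}).

Li and Goldberg \cite{LG} proved such a bound when service times have a finite $2+\epsilon$ moment. They start from a comparison of Gamarnik and Goldberg \cite{GG13}, which dominates $L$ by the supremum of the arrival process minus $n$ independent renewal processes. Nearly all of their work goes into the service part of that supremum. They estimate central moments of pooled renewal processes with the Burkholder--Rosenthal and Marcinkiewicz--Zygmund inequalities, treating short and long times separately. They then apply a maximal inequality of Longnecker and Serfling and sum over dyadic scales.

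Hong \cite{Hong} later found a simpler argument for the mean $\E[L]$, with small constants. He applies rate conservation to the same dominating system and controls the resulting covariance terms by leaving out one server. He assumes that the service distribution is non-lattice with bounded mean residual life, which forces an exponential tail, and he also needs a recurrence condition. His result therefore does not recover the theorems of \cite{LG}, which concern tails and the probability of delay under moment assumptions alone.

\subsection{Our contribution.}

We prove both main theorems of \cite{LG}, with better constants and under weaker assumptions, from four short lemmas. The idea is to compare the service supremum at a typical time with the same supremum at a typical service completion. Level crossing relates their tails. The two differ in only \emph{one} of the pooled renewal processes, so a coupling bounds their difference by a random variable whose law involves neither $n$ nor $\rho$. Minkowski's inequality then gives every moment at once.

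The first two lemmas are known, and we include proofs so that nothing is hidden. Lemma~\ref{compare} is the comparison of \cite{GG13}, in the form with fewer servers used in \cite{G16,LG}. Lemma~\ref{mart} is Kingman's martingale bound \cite{K64}. We also follow \cite{LG} in separating arrivals from services at an intermediate rate. Level crossing and rate conservation are classical \cite{BP77,Miy94}, as is restarting a renewal process at a stopping time. The closest precedent for combining rate conservation with a change to one server is \cite{Hong}. To our knowledge, the argument of Lemmas~\ref{cross} and~\ref{moments} is new, as are Corollary~\ref{mean} and Theorem~\ref{delay}.

\subsection{Outline of paper.}

Section~\ref{results} states the results and checks that they contain those of \cite{LG}. Section~\ref{proof} proves the main theorem. Section~\ref{delaysec}, which is not needed for the main theorem, proves the stronger bound on the probability of delay. Section~\ref{conclusion} lists what remains open.

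\section{Main Results.}\label{results}

\subsection{Notation.}

Inter-arrival and service times are distributed as non-negative random variables $A$ and $S$, with finite positive means $1/\mu_A$ and $1/\mu_S$. Atoms at zero are allowed. Put
\[
\rho=\frac{\mu_A}{n\mu_S},\qquad a=\E[(\mu_AA)^2],\qquad s_q=\E[(\mu_SS)^q].
\]
Then $a\geq1$, and $s_q$ increases from $s_1=1$ as $q\geq 1$ increases. Jensen's inequality for the size-biased law of $\mu_SS$ gives $s_2\leq s_{p+1}^{1/p}$ for $p\geq1$.

Let $Q(t)$ be the number of jobs in the system and $L(t)=(Q(t)-n)^+$ the number waiting. As in \cite{LG}, ``$Q(\infty)$ exists'' means that $Q(t)$ converges in distribution to $Q(\infty)$, whatever the initial condition. We set $L(\infty)=(Q(\infty)-n)^+$ and call $\pr(Q(\infty)\geq n)$ the steady-state probability of delay (s.s.p.d.). We write $\st$ for stochastic order, $\|X\|_p=\E[|X|^p]^{1/p}$, and $I(\cdot)$ for an indicator.

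For a point process $M$, let $M(t)$ and $M(u,t]$ count its points in $[0,t]$ and $(u,t]$, with multiplicity. An \emph{ordinary} renewal process with gaps $X$ has points $X_1,X_1+X_2,\ldots$. In an \emph{equilibrium} one, the first point instead has density $\pr(X>t)/\E[X]$. We use two textbook facts about an equilibrium process.
\begin{itemize}
\item It is stationary with intensity $1/\E[X]$. In particular, independent ones a.s.\ share no points.
\item It is reversible: reflecting $[0,t]$ about its midpoint preserves the law of the points in that interval.
\end{itemize}
Both follow from the symmetric two-sided construction, in which the origin is uniform within a size-biased gap (see \cite{Thor}). We write $A_e,A_o$ for equilibrium and ordinary processes with gaps $A$. Likewise $N_1,N_2,\ldots$ are equilibrium processes with gaps $S$, and $N_o$ is an ordinary one. These are independent unless we couple them explicitly.

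\subsection{Main results.}

A single inequality covers both the queue length and the s.s.p.d.

\begin{theorem}\label{main}
Suppose that $\E[A^2]<\infty$, $\rho<1$, and $Q(\infty)$ exists. For $p\geq1$ and $x\geq0$, with $y=x+\frac13n(1-\rho)^2$,
\[
\pr\Big(Q(\infty)\geq n+\frac{x}{1-\rho}\Big)\leq s_{p+1}\Big(\frac{34p^2}{y}\Big)^p+\exp\Big(-\frac{y}{6a}\Big).
\]
\end{theorem}

Take $p=r/2$, so that $s_{p+1}\leq s_r$ for $r\geq2$. Using $y\geq x$ for the queue length and $x=0$ for the s.s.p.d.\ gives the following.

\begin{corollary}\label{LGcor}
Under the assumptions of Theorem~\ref{main}, for all $r\geq2$ and $x>0$,
\begin{align*}
\pr\Big(L(\infty)\geq\frac{x}{1-\rho}\Big)&\leq(3r)^rs_r\,x^{-r/2}+\exp\Big(-\frac{x}{6a}\Big),\\
\pr\big(Q(\infty)\geq n\big)&\leq(6r)^rs_r\,\big(n(1-\rho)^2\big)^{-r/2}+\exp\Big(-\frac{n(1-\rho)^2}{18a}\Big).
\end{align*}
\end{corollary}

\paragraph{This contains Theorems 1 and 2 of \cite{LG}.}
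Under the same assumptions, those theorems bound the two probabilities by
\[
C_rx^{-r/2}+1.1e^{-.0225x/a}\qquad\text{and}\qquad C_r'\big(n(1-\rho)^2\big)^{-r/2}+1.1e^{-.0028n(1-\rho)^2/a},
\]
with an infimum over $r$ below $r^*=\sup\{q:s_q<\infty\}$. Our exponential terms are smaller, since $\frac16>.0225$ and $\frac1{18}>.0028$. For the other terms it suffices to check that $(6r)^rs_r\leq C_r\leq C'_r$.
\begin{itemize}
\item If $r^*\in(2,2.5]$, then $r\in(2,r^*)$,
\[
C_r=3\times10^{19}\,s_2\,(s_2^{r-1}+s_r)\,(\tfrac r2-1)^{-(r+1)},
\]
and $C'_r$ has $4\times10^{20}$ in place of $3\times10^{19}$. Here $(6r)^r<10^3$ and $(\frac r2-1)^{-(r+1)}\geq1$.
\item If $r^*>2.5$, then $r\in[2.5,r^*)$,
\[
C_r=2\times10^4\,s_2\,10^{6r}\,(s_2^{r-1}r^{2.5r}+r^{1.5r}s_r),
\]
and $C'_r$ has $10^{7r}$ in place of $10^{6r}$. Here $(6r)^r\leq10^{6r}r^{1.5r}$.
\end{itemize}
In Theorem 1 of \cite{LG}, the first term of the s.s.p.d.\ bound is printed with $n(1-\rho^2)$, whereas the proof there gives $n(1-\rho)^2$. We take this to be a misprint. In any case, Theorem~\ref{delay} below proves the bound as printed too.

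\subsection{Additional results.}

Taking $p=r-1$ in Theorem~\ref{main} improves the tail exponent from $r/2$ to $r-1$. Already for $n=1$, no larger exponent follows from $s_r<\infty$ alone (cf.\ \cite{KW56}). The proof also answers the question in \cite{LG} of whether two service moments suffice for the mean.

\begin{corollary}\label{mean}
Under the assumptions of Theorem~\ref{main},
\[
\E[L(\infty)]\leq1+\frac{2a+3s_2}{1-\rho}.
\]
\end{corollary}

Where the bound of \cite{Hong} applies, its constant is often smaller than this one. For the s.s.p.d., no service moment beyond the first is needed.

\begin{theorem}\label{delay}
Under the assumptions of Theorem~\ref{main},
\[
\pr\big(Q(\infty)\geq n\big)\leq\exp\Big(\frac34-\frac{n(1-\rho)^2}{16a}\Big).
\]
\end{theorem}

A probability is at most its eighth root, and $e^{3/32}<1.1$. Hence the s.s.p.d.\ is at most $1.1\exp\big(-n(1-\rho)^2/(128a)\big)$, so the s.s.p.d.\ bounds of \cite{LG} hold with their first terms deleted. Chawla et al.\ \cite{Chawla} asked for a bound of this Gaussian form for Poisson arrivals and bounded service times. Goldberg \cite{G16} obtained an asymptotic one in the Halfin--Whitt regime, with a constant depending on the service variance.

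\section{Proof of the main result.}\label{proof}

Rescaling time, we assume from now on that $\E[S]=1$, so that $\mu_A=n\rho$. Let $m\in\{1,\ldots,n\}$ and $N=N_1+\cdots+N_m$. For $0<c<m$, define
\[
Y=\sup_{t\geq0}\big(A_o(t)-ct\big),\qquad Z=\sup_{t\geq0}\big(ct-N(t)\big),\qquad Z_o=\sup_{t\geq0}\Big(ct-N_o(t)-\sum_{i=2}^mN_i(t)\Big).
\]
Thus $Z_o$ is $Z$ with one process started from a renewal. Both are a.s.\ finite by the strong law.

\subsection{High-level outline.}

\begin{enumerate}
\item Dominate $Q(\infty)$ by $m+1+Y+Z$.
\item Bound $Y$ with an exponential martingale.
\item Bound the tail of $Z_o$ by $\frac cm$ times that of $Z$, by level crossing.
\item Couple $Z_o$ with $Z$, and solve the resulting inequality for $\|Z\|_p$.
\item Choose $m$ and $c$.
\end{enumerate}

\subsection{Step 1: Dominate the queue.}

\begin{lemma}[\cite{GG13,G16,LG}]\label{compare}
If $Q(\infty)$ exists, then $Q(\infty)\st m+1+Y+Z$.
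\end{lemma}

\begin{proof}
Let jobs arrive at the points of $A_e$. Each point of each $N_i$ opens a \emph{slot}, which ends at the next point of $N_i$. Go through the slots in order of opening. Assign each to the earliest job that has arrived and has no slot yet, if there is such a job.

Given the arrivals and the first points of the $N_i$, reveal the slot lengths in this order. The opening time of a slot, and whether it is assigned, are determined before its length is revealed. The lengths of the assigned slots are therefore i.i.d.\ copies of $S$, independent of the arrivals. Use them as the service times in an initially empty FCFS queue with $n$ servers.

We claim that each job starts service by the time its slot opens, and so leaves by the time its slot ends. Suppose this holds for the jobs before job $j$. When the slot of $j$ opens, $j$ has arrived and all earlier jobs have started. Those still in service hold earlier slots that have not ended, and there are at most $m-1<n$ such slots. So $j$ has started by then, proving the claim.

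It follows that $Q(t)\leq m+H(t)$, where $H(t)$ counts the jobs that have arrived by time $t$ and whose slots open after $t$. Let $u$ be the last time in $[0,t]$ at which an unassigned slot opens, with $u=0$ if there is none. Jobs arriving by time $u$ have slots opening by time $u$. Every slot opening in $(u,t]$ is thus assigned to a job arriving in $(u,t]$. Hence $H(t)=A_e(u,t]-N(u,t]$. Maximizing over $u$ and reversing time,
\[
Q(t)\st m+\sup_{v\geq0}\big(A_e(v)-N(v)\big).
\]
Build $A_o$ from the gaps of $A_e$ after its first point, so that $A_e\leq1+A_o$. Adding and subtracting $cv$ bounds the supremum by $1+Y+Z$. Now let $t\to\infty$.
\end{proof}

\subsection{Step 2: Bound the arrival term.}

\begin{lemma}[\cite{K64}]\label{mart}
Let $M$ be an ordinary renewal process with gaps $X$, and put $\mu=1/\E[X]$ and $v=\E[(\mu X)^2]<\infty$. If $0<\delta\leq\frac12$ and $\mu\leq(1-\delta)c$, then for all $y\geq0$,
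\[
\pr\Big(\sup_{t\geq0}\big(M(t)-ct\big)\geq y\Big)\leq e^{-\delta y/v}.
\]
\end{lemma}

\begin{proof}
By monotonicity we may take $c=\mu/(1-\delta)$. The supremum equals $\sup_{k\geq0}W_k$, where $W_k=\sum_{j\leq k}(1-cX_j)$. Let $\theta=2\delta(1-\delta)/v\geq\delta/v$. Since $e^{-z}\leq1-z+z^2/2$ for $z\geq0$,
\[
\E[e^{-\theta cX}]\leq1-\frac{\theta}{1-\delta}+\frac{\theta^2v}{2(1-\delta)^2}=1-\theta\leq e^{-\theta}.
\]
So $e^{\theta W_k}$ is a non-negative supermartingale started at $1$, and $\pr(\sup_kW_k\geq y)\leq e^{-\theta y}$.
\end{proof}

\subsection{Step 3: Balance the level crossings.}

\begin{lemma}\label{cross}
For all $x\geq0$, $\ \pr(Z_o\geq x+1)\leq\frac cm\,\pr(Z>x)$.
\end{lemma}

\begin{proof}
For $u\geq0$, let $Z(u)=\sup_{t\geq0}\big(ct-N(u,u+t]\big)$, which has the law of $Z$. Between points of $N$, this process decreases at rate $c$. At a time $u$ carrying $k$ points, it jumps from $(Z(u)-k)^+$ to $Z(u)$. These points belong to a single $N_i$, and we give them, in order, the marks $Z(u)-k+1,\ldots,Z(u)$. (If $\pr(S=0)=0$, then always $k=1$.)

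The mark $V$ of a point is thus the supremum over $t\geq0$ of $ct$ minus the number of subsequent points within time $t$ of it. Seen from the $j$th point of $N_i$, the subsequent points of $N_i$ form an ordinary renewal process. The other $m-1$ processes are still in equilibrium, being stationary and independent of $N_i$. So the mark of this point is independent of its location and has the law of $Z_o$.

Fix $b\geq1$ and let $f(z)=(z-x)^+\wedge b$. As $x\geq0$, each jump of $f(Z(\cdot))$ is the sum of $f(V)-f(V-1)$ over the points at that time. This difference is non-negative, and equals $1$ when $x+1\leq V\leq x+b$. Therefore
\[
f(Z(1))-f(Z(0))\ \geq\sum_{\text{points in }(0,1]}I(x+1\leq V\leq x+b)\ -\ c\int_0^1I\big(Z(u)>x\big)\,du.
\]
The left side has mean zero, and $\E[N(1)]=m$. Hence $m\,\pr(x+1\leq Z_o\leq x+b)\leq c\,\pr(Z>x)$. Let $b\to\infty$.
\end{proof}

\subsection{Step 4: Couple one server and solve for the moments.}

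Let $R$ be independent of $N_o$, with density $\pr(S>t)$, and put $K=N_o(R)+1$. The law of $K$ depends only on that of $S$.

\begin{lemma}\label{moments}
If $0<\delta<1$, $c\leq(1-\delta)m$, $p\geq1$, and $s_{p+1}<\infty$, then
\[
\|Z\|_p\leq\frac p\delta\,\|K\|_p\leq\frac{5p^2}{\delta}\,s_{p+1}^{1/p}.
\]
\end{lemma}

\begin{proof}
Delete the $K-1$ points of $N_o$ in $[0,R]$, and translate the rest to the left until the first of them sits at $R$. Given $R$, the index $K$ is a stopping time for the gaps of $N_o$. The gaps of the new process are therefore i.i.d.\ and independent of $R$. So it is an equilibrium process, and we may take it to be $N_1$.

By construction $N_o(t)\leq N_1(t)+K-1$ for all $t$, whence $Z_o\geq Z-K+1$. Lemma~\ref{cross} now gives the key inequality
\begin{equation}\label{key}
\pr(Z-K>x)\leq(1-\delta)\,\pr(Z>x)\qquad\text{for all }x\geq0.
\end{equation}
Multiply by $px^{p-1}$, integrate over $[0,b]$, and take $p$th roots. Since $Z\wedge b\leq K+\big((Z-K)^+\wedge b\big)$, Minkowski's inequality yields
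\[
\|Z\wedge b\|_p\leq\|K\|_p+(1-\delta)^{1/p}\,\|Z\wedge b\|_p.
\]
No independence between $K$ and $Z$ is used. As $(1-\delta)^{1/p}\leq1-\delta/p$, rearranging and letting $b\to\infty$ proves the first inequality.

For the second, $K\leq1+2R+Y'$, where $Y'=\sup_{t\geq0}(N_o(t)-2t)$. Lemma~\ref{mart}, with rate $2$ and parameter $\frac12$, gives $\pr(Y'\geq y)\leq e^{-y/(2s_2)}$. So $\|Y'\|_p\leq2s_2\Gamma(p+1)^{1/p}\leq2ps_2$. Also $\E[R^p]=s_{p+1}/(p+1)$. Hence
\[
\|K\|_p\leq1+2s_{p+1}^{1/p}+2ps_2\leq5p\,s_{p+1}^{1/p}.\qedhere
\]
\end{proof}

\subsection{Step 5: Choose $m$ and $c$.}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $s_{p+1}<\infty$. Let
\[
\delta=\frac{1-\rho}{3},\qquad c=n(1-2\delta),\qquad m=\lceil n(1-\delta)\rceil.
\]
Then $\mu_A=n(1-3\delta)\leq(1-\delta)c$ and $c\leq(1-\delta)m$, so Lemmas~\ref{mart} and~\ref{moments} apply to $Y$ and $Z$. Since $m\leq n-n\delta+1$ and $\frac{x}{1-\rho}+n\delta=\frac{y}{3\delta}$, Lemma~\ref{compare} gives
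\[
\pr\Big(Q(\infty)\geq n+\frac{x}{1-\rho}\Big)\leq\pr\Big(Z+2\geq\frac{y}{6\delta}\Big)+\pr\Big(Y\geq\frac{y}{6\delta}\Big).
\]
By Lemma~\ref{moments}, $6\delta\|Z+2\|_p\leq30p^2s_{p+1}^{1/p}+4\leq34p^2s_{p+1}^{1/p}$. Markov's inequality then bounds the first term by $s_{p+1}(34p^2/y)^p$. By Lemma~\ref{mart}, the second is at most $e^{-y/(6a)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mean}]
Assume $s_2<\infty$, and take instead $\delta=\frac{1-\rho}{2}$, $c=n(1-\delta)$ and $m=n$. Then $L(\infty)\st1+Y+Z$, with $\E[Y]\leq a/\delta$ and $\E[Z]\leq\E[K]/\delta$. Lorden's inequality \cite{Lorden} states that $\E[N_o(t)+1]\leq t+s_2$ for all $t\geq0$. Thus $\E[K]\leq\E[R]+s_2=\frac32s_2$, and the bound follows.
\end{proof}

\section{Proof of the stronger bound for the s.s.p.d.}\label{delaysec}

Here we work with the queue itself, and need only Lemma~\ref{mart}. We express the conditional mean number in service through the arrivals and the queue length, as in the system equation of Reed \cite{Reed}. We then cancel the queue-length terms by the device in Garsia's proof of the maximal ergodic theorem \cite{Garsia}.

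\begin{proof}[Proof of Theorem~\ref{delay}]
Let $\delta=\frac{1-\rho}{2}$ and $c=n(1-\delta)$, so that $\mu_A\leq(1-\delta)c$. Start the queue empty with arrival process $A_e$. At negative times there are no arrivals and $L=0$. Let $F$ be the law of $S$, and let job $j$ have service time $S_j$ and start service at time $\beta_j$. Define
\[
B(t)=\sum_{j:\,\beta_j\leq t}I(S_j>t-\beta_j)=Q(t)\wedge n,\qquad\Lambda(t)=\sum_{j:\,\beta_j\leq t}F\big((t-\beta_j,\infty)\big).
\]
The time $\beta_j$ is determined by the arrivals and $S_1,\ldots,S_{j-1}$. Given these, the $j$th term of $B(t)$ is a Bernoulli variable whose mean $q$ is the $j$th term of $\Lambda(t)$. Since $1+\delta q\leq e^{\delta q}$, successive conditioning and Fatou's lemma give
\begin{equation}\label{super}
\E\big[(1+\delta)^{B(t)}e^{-\delta\Lambda(t)}\big]\leq1.
\end{equation}

Next, let $Y(t)=\sup_{u\geq0}\big(A_e(t-u,t]-cu\big)$. Time reversal and Lemma~\ref{mart} show that $\pr(Y(t)\geq1+z)\leq e^{-\delta z/a}$ for $z\geq0$. The number of jobs starting service in $(t-u,t]$ is $A_e(t-u,t]+L(t-u)-L(t)$, and integrating this number against $F(du)$ gives $\Lambda(t)$. As $\E[S]=1$,
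\begin{equation}\label{reed}
\Lambda(t)\leq c+Y(t)+\int L(t-u)\,F(du)-L(t).
\end{equation}

Now let $\tau$ be uniform on $[0,T]$ and independent of the queue. Put $D=\{Q(\tau)\geq n\}$. We may assume $\pr(D)>0$, and write $\pr(D)=e^{-\ell}$. The process $L$ is non-negative and vanishes at negative times, and $L(\tau)=0$ off $D$. So for every $u\geq0$,
\[
\E[L(\tau-u)I(D)]\leq\E[L(\tau-u)]\leq\E[L(\tau)]=\E[L(\tau)I(D)]<\infty.
\]
The last two terms of (\ref{reed}) together thus have non-positive mean given $D$, and
\[
\E[\Lambda(\tau)\mid D]\leq c+1+\int_0^\infty\min\big(1,e^{\ell-\delta z/a}\big)\,dz=c+1+\frac{a(1+\ell)}{\delta}.
\]
On $D$ we have $B(\tau)=n$. Restricting (\ref{super}) to $D$ and applying Jensen's inequality,
\[
n\log(1+\delta)\leq\ell+\delta\,\E[\Lambda(\tau)\mid D]\leq\ell+n\delta(1-\delta)+\delta+a(1+\ell).
\]
Since $\log(1+\delta)\geq\delta-\delta^2/2$, $\delta\leq\frac12$ and $a\geq1$, this gives $n\delta^2/2\leq a(2\ell+\frac32)$. That is,
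\[
\ell\geq\frac{n(1-\rho)^2}{16a}-\frac34.
\]
Finally, $\pr(D)\to\pr(Q(\infty)\geq n)$ as $T\to\infty$.
\end{proof}

\section{Conclusion and future research directions.}\label{conclusion}

The $\frac{1}{1-\rho}$ scaling of the multi-server queue, uniformly in $n$, comes down to the single inequality (\ref{key}). Our argument leaves two questions unanswered.
\begin{itemize}
\item Corollary~\ref{mean} has the same order and the same moment assumptions as Kingman's bound, but a larger constant. It does not decide whether (\ref{kingman}) itself holds for every $n$ (see \cite{Daley97,LG}).
\item When $S$ has an exponential moment, optimizing Theorem~\ref{main} over $p$ gives only a stretched-exponential tail in $x$. A true exponential tail may require using the joint law of $K$ and $Z$, which Minkowski's inequality ignores.
\end{itemize}

\end{document}
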